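# Red-Blue Pebbling Without the Gap: The Exact I/O Constant of Classical Matrix-Matrix Multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting I/O cost per multiplication of classical matrix-matrix multiplication (MMM) for every fast memory size $S\ge 2^{16}$. It equals $1/\rho(S)$, where

$$\rho(S)=\max_{a,b\in\mathbb N_+}\frac{\min\{ab,\;S-a-1\}}{a+b}.$$

This is strictly above the best known lower bound $2/\sqrt S$, and a tiled schedule attains it. We also find the next term: for inner dimension $k$ at least a constant times $\sqrt S$, every schedule performs at least $mnk/\rho(S)+mn-O(mn/\sqrt S)$ I/O operations. If $S$ is a perfect square and $k$ is large, our lower bound is attained with no error term. Finally, we show that the published bound $2mnk/\sqrt S+mn$ fails for small $k$, and we replace it for $k\le\sqrt S$.

## 1 Introduction

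MMM is the standard test case for the theory of data movement. Let $C=AB$, with $A$ of size $m\times k$ and $B$ of size $k\times n$. Let $Q$ be the least number of words that the classical algorithm must move between a slow memory and a fast memory of $S$ words.

Bounds on $Q$ have been sharpened for four decades. Hong and Kung [3] proved $Q=\Omega(mnk/\sqrt S)$. Irony et al. [4] and Dongarra et al. [2] gave explicit constants, and Smith et al. [7] raised the constant to 2. Kwasniewski et al. [5] stated the bound $2mnk/\sqrt S+mn$ and gave a schedule within a factor $\sqrt S/(\sqrt{S+1}-1)$ of it.

Two problems remain. First, the constant 2 is known to be tight only as $S\to\infty$. For a given memory, the upper and lower bounds differ by order $mnk/S$, which grows as fast as the main term. Second, the term $+mn$ in [5] is not valid for all $k$ (§5.4).

In this work we close the first gap and repair the second. Our contributions are as follows.

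- We give a way of partitioning a computation that accounts for the memory taken by the streamed inputs (§4).
- We prove $Q/(mnk)\to1/\rho(S)$ as $m,n,k\to\infty$, and we determine the $mn$ term up to $O(mn/\sqrt S)$ (Theorem 1).
- We give the exact value of $Q$ for an infinite family of parameters (Theorem 2).
- We extend the bounds to $p$ processors with a shared slow memory (§6).

| | Lower bound on $Q$ | Range |
|---|---|---|
| Smith et al. [7] | $2mnk/\sqrt S-O(S)$ | all $k$ |
| Kwasniewski et al. [5] | $2mnk/\sqrt S+mn$ | false for $k\le 2\sqrt S-8$ and large $m,n$ |
| Theorem 1(a) | $mnk/\rho-\frac23mn$ | all $k$ |
| Theorem 1(b) | $mnk/\rho+mn-c_0mn/\sqrt S$ | $k\ge c_0\sqrt S$, $mn\ge S$ |
| Theorem 2 | $mnk/\rho+mn$, attained | $S=a^2+a+1$ or $(a+1)^2$; $k\ge900S^3$ |

*Table 1: Lower bounds. Here $S\ge2^{16}$, $c_0$ is an absolute constant, and $1/\rho>2/\sqrt S+1/S$.*

## 2 Background

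### 2.1 Machine and Computation Model

We play the red-blue pebble game [3] on the MMM graph of [5]. The inputs are the entries of $A$ and $B$. The partial sum $C(i,j,\ell)$ has parents $A(i,\ell)$, $B(\ell,j)$ and, if $\ell>1$, $C(i,j,\ell-1)$. We call $\ell$ its *level*.

The inputs start blue, and all vertices $C(i,j,k)$ must end blue. A load puts a red pebble on a blue vertex, and a store does the converse. Each costs 1. A non-input vertex whose parents are all red may be made red for free, and pebbles may be removed for free. At most $S$ red pebbles are in use at any time. Recomputation is allowed.

As in the schedules of [2, 5, 7], updates are in place: the red pebble of $C(i,j,\ell-1)$ may be moved to $C(i,j,\ell)$. Forbidding this leaves all lower bounds valid and costs our schedules one more pebble.

Throughout, we put
$$S\ge2^{16},\qquad D=\lceil\sqrt S\,\rceil\ge256,\qquad M=S-D,\qquad \rho=\rho(S).$$

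### 2.2 Traces

Fix a pebbling. Trace each output back from its final blue pebble, through the stores, loads and compute moves that produced it. This selects one compute move for each $(i,j,\ell)$. We call these $mnk$ moves *steps* and order them by time. A *gap* is a position between consecutive steps, or at either end. The gaps of an interval of steps include the two that bound it.

**Operands and accumulators.** An *operand* is an uninterrupted stay of a red pebble on an input, during which some step uses that input. A *spill* occurs when a traced partial sum is stored and reloaded between its step and the step of the next level. Spills divide the $k$ steps of an entry of $C$ into runs of consecutive levels, called *accumulators*. An accumulator is *born* at its first step and *dies* at its last.

If there are $N$ operands and $P$ spills, then there are $mn+P$ accumulators, and
$$\text{I/O cost}\ \ge\ N+2P+mn. \tag{1}$$

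An operand or accumulator is *live* at every step from its first to its last, and at the gaps between them. Those live at a step hold distinct red pebbles just after that step, so there are at most $S$ of them. Let $c(t)$ and $w(t)$ count the accumulators and the operands live at a gap $t$. Then
$$c(t)+w(t)\le S. \tag{2}$$

**The operand graph.** View each step as an edge joining its two operands. A set $X$ of steps is then a simple bipartite graph. Write $N(X)$ for its number of vertices, so that
$$N(X)\ge2\sqrt{|X|}. \tag{3}$$
Different levels share no vertex. Cutting $X$ at a gap $t$ increases the total vertex count by at most $w(t)$.

A *piece* is a nonempty set $H$ of steps on one level. Its steps belong to distinct accumulators. Its *excess* and *deficit* are
$$\xi(H)=|H|-\rho N(H),\qquad \delta(H)=\max\{0,\;N(H)-|H|/\rho\}.$$

## 3 The Schedule: High-Level Description

We use the streaming schedule of [2, 5], but allow the tile to have a notch.

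Let $(a,b)$ attain $\rho$, and put $e=\min\{ab,S-a-1\}$. Then $ab-e<a$, since otherwise $(a,b-1)$ would be better. The tile consists of the cells $(x,y)$ with $0\le x<a$, $y\ge0$ and $x+ay<e$. It has at most $a$ rows and $b$ columns. The map $(x,y)\mapsto x+ay \bmod e$ is a bijection from the tile to $\mathbb Z_e$, so the translates of the tile by the kernel of this map partition $\mathbb Z^2$. Such tilings are classical [8].

For each translate that meets $C$, keep its partial sums in fast memory. On each level, load its entries of $A$, then stream its entries of $B$ one at a time. Store the results at the end. This needs $e+a+1\le S$ pebbles and at most $a+b=e/\rho$ loads per level. At most $(m+2a)(n+2b)/e$ translates meet $C$, so
$$Q\le \frac{k(m+2a)(n+2b)}{\rho}+mn. \tag{4}$$
If the tile is a full rectangle, $a\mid m$ and $b\mid n$, then the cost is exactly $mnk/\rho+mn$.

**Lemma 1.**

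(i) Every bipartite graph with $e\le M$ edges and $v$ vertices has $e\le\rho v$.

(ii) $(D-2)/2\le\rho\le(\sqrt S-\frac12)/2$. In particular, $1/\rho>2/\sqrt S+1/S$.

*Proof.* (i) Let $e\ge1$ and $v_0=\lceil2\sqrt e\,\rceil\le v$. Since $e\le D^2-D$, we have $v_0\le2D-1$. For $a=\lfloor v_0/2\rfloor$ and $b=\lceil v_0/2\rceil$ we get $ab\ge e$ and $S-a-1\ge M\ge e$. Hence $\rho\ge e/v_0$.

(ii) The choice $a=b=D-2$ gives the lower bound. For the upper bound, put $\tau=\sqrt S-\frac12$ and take any $a,b$ with $e=\min\{ab,S-a-1\}>0$. If $e\le\tau^2$, then $e/(a+b)\le\sqrt e/2\le\tau/2$.

Otherwise, $t=\tau-a$ satisfies $\tau^2<e\le\tau^2+t-\frac34\le\tau^2+t^2$. It follows that $e(\tau-2t)\le(\tau-t)^2\tau$, which is trivial if $\tau\le2t$. This inequality rearranges to $2/\tau\le a/e+1/a$, and the right side is at most $(a+b)/e$. ∎

## 4 Arbitrary Sets of Steps: Lower Bounds

**Intuition.** While the set of accumulators stays fixed, no piece has positive excess. A schedule can gain only by exchanging accumulators while a piece is in progress. One exchange may help many pieces, but those pieces must all hold operands at the same moment, and so they take memory from one another.

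### 4.1 The Width of a Piece

A vertex of a piece $H$ is *open* at a step $t\in H$ if it has an $H$-edge at or before $t$ and an $H$-edge at or after $t$. Let $d(H)+1$ be the largest number of vertices open at one step. The first step attaining it is the *peak* of $H$. Call $H$ *static* if all its accumulators are live at its peak. A static piece satisfies $|H|+d(H)+1\le S$.

**Lemma 2.** Let $H$ be a piece, $v=N(H)$, $d=d(H)$ and $a'=\min\{d,\lfloor v/2\rfloor\}$. Then $H$ has a vertex of degree at most $d$, and $|H|\le a'(v-a')$. If $\xi(H)>0$, then
$$\xi(H)\le|H|+d+1-S. \tag{5}$$
In particular, static pieces have $\xi\le0$.

*Proof.* In any subgraph, take a vertex whose last $H$-edge is earliest. At that edge, the vertex and all its neighbors in the subgraph are open. So its degree there is at most $d$.

If $v\ge2d$, deleting $v-2d$ such vertices in turn gives $|H|\le d(v-2d)+d^2=d(v-d)$. If $v<2d$, use $|H|\le\lfloor v^2/4\rfloor$.

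By the definition of $\rho$, we now have $\min\{|H|,S-a'-1\}\le\rho v$. If $|H|>\rho v$, this forces $S-d-1\le\rho v$, which is (5). ∎

### 4.2 Phases

For a set $X$ of steps and an interval $I$, let $\Gamma(I)$ be the set of accumulators with a step in $X\cap I$. Let $Y(I)$ count those of them that are born in $I$. The others are live at the first gap $t$ of $I$, so
$$|\Gamma(I)|\le c(t)+Y(I). \tag{6}$$
Extending $I$ by one step to the left increases each of $|\Gamma|$ and $Y$ by 0 or 1.

We will cut an interval $E\supseteq X$ into *phases*, and take as pieces the steps of $X$ in one phase on one level. The values of $Y$ over the phases sum to at most $Y(E)$. We choose the phases from the end backwards, so that the one incomplete phase needs no cut.

**Lemma 3.** Let $X\subseteq E$, let $\gamma$ be a positive integer, and let $\kappa>0$. Suppose that $S-c(t)\le\kappa(\gamma-c(t))$ at every gap of $E$. Then $X$ can be partitioned into pieces of at most $\gamma$ steps with
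$$\sum_H N(H)\le N(X)+\kappa Y(E).$$

*Proof.* Repeatedly remove the shortest suffix with $|\Gamma|=\gamma$. By (2) and (6), its first gap has $w(t)\le\kappa(\gamma-c(t))\le\kappa Y$. What remains at the end is a phase with $|\Gamma|<\gamma$. ∎

The next lemma is the key estimate. Put $r=\lceil\sqrt D\,\rceil$. Since $D\ge256$, Lemma 1 gives $r\le\rho/7$.

**Lemma 4.** Suppose a phase has $Y\le3D$ and $g=|\Gamma|-M>0$. Then $g\le D+Y$, and the positive excesses of its pieces sum to at most
$$F=r(Y+g)+\tfrac12\sqrt g\,(D+Y).$$

*Proof.* By (6), $g\le D+Y\le4D$. We proceed in four parts.

**Cores.** Replace each piece of positive excess by a subset of maximum excess with the fewest edges, called its *core*. It suffices to bound the total excess of the cores.

In a core $H$, every degree exceeds $\rho$, since otherwise a vertex could be deleted. Hence $d(H)>\rho$. Also $|H|>M$, and Lemma 1(i) applied to $M$ of its edges gives
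$$\xi(H)\le|H|-M\le g. \tag{7}$$

**Interrupting a core takes memory.** Let $s$ be a gap, or a step outside $H$. We claim:

> (∗) If $z\le4D$ and at least $z$ edges of $H$ lie on the side of $s$ away from the peak, then at least $2\sqrt z$ vertices of $H$ are live at $s$.

The side away from the peak has at least $2\sqrt z$ vertices by (3). The other side has more than $\rho\ge4\sqrt D\ge2\sqrt z$ vertices. Vertices shared by the two sides are live at $s$.

Put $e=|H|$ and $v=N(H)$. Let the side with fewer edges have $e'\le e/2$ edges and $x$ vertices. If all $x$ are shared, we are done. Otherwise some vertex has all its edges on this side, so $x>\rho$. The number of shared vertices is at least $x+2\sqrt{e-e'}-v$.

We have $2\sqrt e-2\sqrt{e-e'}\le2(\sqrt2-1)\sqrt{e'}\le(\sqrt2-1)x$. Moreover, $v<e/\rho$, $\sqrt e\le D+\frac32$ and $2\rho\ge D-2$, so
$$v-2\sqrt e<\frac{\sqrt e\,(\sqrt e-2\rho)}{\rho}\le\frac{7(D+3/2)}{D-2}<8.$$
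Thus at least $(2-\sqrt2)(D-2)/2-8$ vertices are shared. For $D\ge256$ this is at least $4\sqrt D$, which proves (∗).

**Early cores.** Let $t^*$ be the gap just after the $g$-th death of a member of $\Gamma$ in the phase. If there is no such death, let $t^*$ be the end of the phase. Let $H_1,\dots,H_q$ be the cores with peaks $t_1<\dots<t_q$ before $t^*$.

Let $y_i^+$ count the accumulators of $H_i$ born after $t_i$, and $y_i^-$ those that die before $t_i$. For $i\ne j$, let $\lambda_{ij}$ count the vertices of $H_i$ live at $t_j$. Counting what is live at $t_j$ gives
$$|H_j|-y_j^+-y_j^-+d(H_j)+1+\sum_{i\ne j}\lambda_{ij}\le S.$$
Combine this with (5), sum over $j$, and regroup:
$$\sum_j\xi(H_j)\le\sum_i\Big(y_i^+-\sum_{j>i}\lambda_{ij}\Big)+\sum_i\Big(y_i^--\sum_{j<i}\lambda_{ij}\Big). \tag{8}$$

Suppose $i+r\le q$, and let $z\le Y$ count the accumulators of $H_i$ born after $t_{i+r}$. By (∗), $\lambda_{ij}\ge2\sqrt z\ge z/r$ for each $j$ with $i<j\le i+r$. So the $i$-th term of the first sum is at most the number of members of $\Gamma$ born in $(t_i,t_{i+r}]$. The same holds trivially for $i+r>q$, if we read $t_{i+r}$ as the end of the phase.

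Each birth lies in at most $r$ of these intervals, so the first sum in (8) is at most $rY$. At most $g$ members of $\Gamma$ die before $t^*$, so the mirror argument bounds the second sum by $rg$.

**Late cores.** Let $H$ have its peak after $t^*$. Only $M$ members of $\Gamma$ survive $t^*$, so at least $|H|-M$ edges of $H$ precede $t^*$. By (∗) and (7), at least $2\sqrt{|H|-M}\ge2\xi(H)/\sqrt g$ vertices of $H$ are live at $t^*$.

On the other hand, $c(t^*)\ge|\Gamma|-g-Y=M-Y$, so $w(t^*)\le D+Y$. The late cores therefore have total excess at most $\frac12\sqrt g\,(D+Y)$. ∎

### 4.3 The Partition Lemma

**Lemma 5.** Let $X$ be a set of steps in an interval $E$. Then $X$ can be partitioned into pieces such that
$$\frac{|X|}{\rho}+\sum_H\delta(H)\le N(X)+\frac53Y(E)+2D. \tag{9}$$
The term $2D$ can be omitted if $c(t)\le M$ at the first gap of $E$.

*Proof.* The left side equals $\sum_H\big(N(H)+\max\{0,\xi(H)\}/\rho\big)$. So each phase must pay for the cut at its first gap, and for $1/\rho$ times its total positive excess.

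Repeatedly remove the shortest suffix with $|\Gamma|\ge M$ and $Y\ge3D$. Put $g=|\Gamma|-M$. By minimality, $g=0$ or $Y=3D$. By (2) and (6), the cut costs at most $D+Y-g$.

- If $g=0$, no excess is positive, by Lemma 1(i). The cost is at most $D+Y\le\frac43Y$.
- If $g>0$, then $Y=3D$. By Lemma 4 and $\frac12\sqrt g\le r\le\rho/7$, the cost is at most $(4D-g)+(3D+g)/7+4D/7\le5D=\frac53Y$.

The remaining initial phase needs no cut. Either it has $|\Gamma|\le M$ and costs nothing, or it has $Y<3D$ and costs at most $F/\rho\le11D/7<2D$.

If $c(t)\le M$ at its first gap, then $g\le Y$ by (6). In that case $F\le Y(3r+D/2)$, so $F/\rho\le\big(\frac37+\frac{D}{D-2}\big)Y\le\frac53Y$. ∎

Nothing in this section depends on the direction of time. Lemmas 3 and 5 therefore have *reversed* forms, with deaths in place of births and the last gap in place of the first.

## 5 Tight I/O Lower Bounds for MMM

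**Theorem 1.** Let $S\ge2^{16}$ and $c_0=250\,000$.

(a) For all $m,n,k$,
$$Q\ge \frac{mnk}{\rho(S)}-\frac23mn.$$

(b) If $mn\ge S$ and $k\ge c_0\sqrt S$, then
$$Q\ge\frac{mnk}{\rho(S)}+mn-\frac{c_0\,mn}{\sqrt S}\;>\;\frac{2mnk}{\sqrt S}+mn.$$

Together with (4), part (a) shows that $Q/(mnk)\to1/\rho(S)$ as $m,n,k\to\infty$.

**Theorem 2.** Let $S=ab+a+1\ge2^{16}$ with $b\in\{a,a+1\}$, and let $k\ge900S^3$. Then
$$Q\ge mnk\Big(\frac1a+\frac1b\Big)+mn,$$
with equality whenever $a\mid m$ and $b\mid n$.

The case $b=a+1$ of Theorem 2 covers every perfect square $S\ge 2^{16}$. We have not optimized the constants.

*Proof of Theorem 1(a).* Apply Lemma 5 to all steps. The first gap has $c(t)=0$, so $mnk/\rho\le N+\frac53(mn+P)$. Now use (1). ∎

This proof does not use the order of the levels. Part (a) thus holds even if each entry of $C$ may accumulate its products in any order.

*Intuition for the rest. We must avoid paying for the $mn$ births on level 1. We therefore treat the high levels forwards in time and the low levels backwards. Then an accumulator is charged only if it is spilled, or if it crosses many levels within one interval.*

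### 5.1 Splitting the Levels

Let $L=\lfloor k/20\rfloor\ge1$. Among ten disjoint blocks of $2L$ consecutive levels, fix one such that at most $P/10$ spills occur between two of its levels. Call the levels above its midpoint *high* and the others *low*. For an interval $E$, define:

- $Y^+(E)$, the number of accumulators born in $E$ that have a high step in $E$;
- $Y^-(E)$, the number of accumulators that die in $E$ and have a low step in $E$;
- $R(E)$, the number of pairs (accumulator, half of the block) such that the accumulator performs all $L$ levels of that half within $E$.

**Lemma 6.** For disjoint intervals $E_i$, there are numbers $\Pi_i\ge0$ with $\sum_i\Pi_i\le\frac{11}{10}P$ and
$$Y^+(E_i)+Y^-(E_i)\le\Pi_i+R(E_i).$$

*Proof.* An accumulator counted by $Y^+(E_i)$ either performs the whole lower half in $E_i$, or is born above the first level of the block. In the second case, charge it to the spill that precedes its birth.

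Symmetrically, an accumulator counted by $Y^-(E_i)$ either performs the whole upper half in $E_i$, or dies below the last level of the block. In the second case, charge it to the spill that follows its death.

A spill receives at most one charge of each kind, and it receives both only if it lies inside the block. Let $\Pi_i$ be the number of charges made from $E_i$. ∎

### 5.2 Proof of Theorem 1(b)

Put $K=\lfloor L/3\rfloor=\lfloor k/60\rfloor\ge450D$ and $u(t)=S-c(t)$. Then $w\le u$, and $u$ changes by at most 1 between consecutive gaps. Also $u\ge2$, because every step has two live operands.

**Windows.** For an interval $J$, count the steps of $J$ on each level, and let $h(J)$ be the $K$-th largest count. From left to right, divide the trace into *windows* $J_1,\dots,J_q$, each as long as possible subject to $u\ge h(J_i)$ at all its gaps. Write $h_i=h(J_i)$.

Adding a step raises $h$ by at most 1 and lowers $\min u$ by at most 1. So for $i<q$, some gap $t_i$ of $J_i$ has $u(t_i)\le h_i+1$. In particular, $h_i\ge1$ for $i<q$. Let $t_q$ be the last gap of the trace.

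**Epochs.** For $i<q$, start at the gap between $J_i$ and $J_{i+1}$. Walk into the window with the smaller $h$, taking $J_i$ in a tie. Stop at the first gap with $u\le\max\{h_i,h_{i+1}\}+1$, or at the end of the trace. Call this gap $s_i$. Then
$$t_i\le s_i\le t_{i+1},\qquad w(s_i)\le h_i+h_{i+1}+1.$$

Let $s_0$ and $s_q$ be the ends of the trace, and let the *epoch* $E_i$ lie between $s_{i-1}$ and $s_i$. By construction:

- $E_i$ meets at most three windows $J_j$, and each has $h_j\le h_i$;
- $u\ge h_i$ at every gap of $E_i$.

Each half of the block has at least $3K$ levels. So it has a level with at most $h_i$ steps in each window that meets $E_i$. Hence $R(E_i)\le6h_i$.

**Partitioning an epoch.** If $h_i<24D$, apply Lemma 5 to the high steps of $E_i$, and its reversed form to the low steps.

If $h_i\ge24D$, use Lemma 3 and its reversed form instead, with $\kappa=\frac53$ and $\gamma=S-\lceil h_i/3\rceil$. The hypothesis holds because $\lceil h_i/3\rceil\le\frac25h_i\le\frac25u$. Since $\gamma\le M$, no piece has positive excess, so (9) holds in this case too.

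Sum over the epochs, add the costs of the cuts $s_i$, and use Lemma 6:
$$\frac{mnk}{\rho}+\sum_H\delta(H)\le N+\frac{11}{6}P+\sum_i(10h_i+4D)+\sum_{i<q}w(s_i)\le N+2P+12\sum_i(h_i+D). \tag{10}$$

**The deficits pay for the windows.** Put $\theta=900D/(K\rho^2)$. We claim that for every piece $H$ of $E_i$, with $e=|H|$, and every $h$ with $1\le h\le h_i$,
$$\delta(H)+\theta e\ge\frac{36}{K}(h+D)\min\{1,e/h\}. \tag{11}$$
By (3), $\delta(H)\ge(\sqrt e/\rho)(2\rho-\sqrt e)$. There are three cases.

1. If $e\le\rho^2$, then $\delta(H)\ge\sqrt e\ge\sqrt h\min\{1,e/h\}$. Since $1\le h\le D^2$, we have $\sqrt h\ge(h+D)/(2D)\ge36(h+D)/K$.
2. If $e>\rho^2$ and $h_i<24D$, then $\theta e\ge900D/K\ge36(h+D)/K$.
3. If $e>\rho^2$ and $h_i\ge24D$, then $e\le D^2-h_i/3$, so $\sqrt e\le D-h_i/(6D)$. Hence
$$\delta(H)\ge2\rho-\sqrt e\ge\frac{h_i}{6D}-2\ge\frac{h_i}{12D}\ge\frac{36(h+D)}{K}.$$

Consider a window $J_j$ with $h_j\ge1$. It has $K$ levels with at least $h_j$ steps each, so the pieces that meet it satisfy $\sum\min\{1,|H|/h_j\}\ge K$. By (11) with $h=h_j$, these pieces have $\sum(\delta(H)+\theta|H|)\ge36(h_j+D)$.

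Each piece meets at most three windows, and only the last window can have $h_j=0$. Therefore
$$\sum_H\delta(H)+\theta\,mnk\ge12\sum_j(h_j+D)-12D.$$
With (10), this gives $N+2P\ge mnk/\rho-\theta\,mnk-12D$.

Since $k\le61K$ and $\rho\ge\frac{127}{256}D$, we have $\theta k\le224\,000/\sqrt S$. Since $mn\ge S$, we have $12D\le13mn/\sqrt S$. Now (1) gives the first inequality of (b). The second follows from Lemma 1(ii) and $k\ge c_0\sqrt S$. ∎

**The error term has the right order.** Let $a\ge256$, $z=\lfloor a/4\rfloor$ and $S=a^2+a+1+z$. We check that $\rho=a/2$. A better pair $(a',b')$ would have $a'+b'>2a$, hence $e>a^2+a/2$ and $a'<3a/4$. But then
$$\frac{a'+b'}{e}\ge\frac1{a'}+\frac{a'}S\ge\frac4{3a}+\frac{3a}{4S}\ge\frac2a,$$
a contradiction.

So $a\times a$ tiles are optimal and leave $z$ words unused. Use these to retain $z$ entries of $A$ along each row of tiles. When $a$ divides $m$ and $n$, this saves $z(m/a)(n/a-1)$ loads from $mnk/\rho+mn$, which is about $mn/(4\sqrt S)$.

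### 5.3 Proof of Theorem 2

Here $D=a+1$ and $M=ab$. Put $\rho_0=ab/(a+b)\ge a/2$.

**Lemma 7.** We have $\rho=\rho_0$. Every static piece with $\xi(H)=0$ has $|H|=ab$ and $d(H)\ge a$.

*Proof.* Suppose that $\rho_0v\le e\le\min\{a'b',S-a'-1\}$, where $v=a'+b'$. The function $\lfloor v^2/4\rfloor/v$ is strictly increasing, so $v\ge a+b$.

If $v>a+b$, then $e\ge ab+\rho_0$. This gives $a'\le a-\rho_0\le\rho_0$, and so $e<\rho_0v$, a contradiction.

Thus $v=a+b$, which forces $e=ab$ and $a'\ge a$. This proves $\rho=\rho_0$. For the second claim, take $a'$ as in Lemma 2 and $b'=N(H)-a'$. ∎

**Free cuts.** Call a connected component of the graph of all steps a *sweep* if it is static and has $\xi=0$. At the peak of a sweep, its $ab$ accumulators and $a+1$ of its operands fill the memory. So no other component has steps on both sides of this peak.

Let the epochs $E_i$ be the intervals that remain after removing the peaks of all sweeps. Let $X_i$ consist of the steps of $E_i$ that are in no sweep. Then:

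- each $X_i$ is a union of components;
- each $E_i$ meets at most two sweeps;
- $c(t)\le ab=M$ at both ends of each $E_i$.

With $\Delta_i=N(X_i)-|X_i|/\rho$, we have $N-mnk/\rho=\sum_i\Delta_i$.

Let $R_i=R(E_i)$. Let $P_i$ count the births in $E_i$ that follow a spill, plus the deaths in $E_i$ that precede one. Then $\sum_iP_i\le2P$. We show that
$$\Delta_i\ge-\tfrac53\big(\Pi_i+P_i/20\big). \tag{12}$$

**Case $R_i\le P_i/20$.** Apply Lemma 5 to the high steps of $X_i$, and its reversed form to the low steps. Both apply without the term $2D$. Lemma 6 then gives (12).

**Case $R_i>P_i/20$.** Let $\nu$ be the number of births and deaths in $E_i$, and put $Z=\max\{S,R_i\}$. At most $2S$ accumulators are live at an end of $E_i$, and each contributes at most 1 to $\nu$. An accumulator lying wholly within $E_i$ either is counted in $P_i$, or performs all $k$ levels and is counted in $R_i$. Hence
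$$\nu\le2S+2R_i+2P_i\le44Z.$$

Cut $E_i$ just before every birth and just after every death. Take as pieces the connected components of $X_i$ within each resulting stretch. The cuts add at most $S\nu$ vertices. The set of live accumulators is constant within a stretch, so every piece is static and has at most $S$ steps.

By Lemmas 2 and 7, $N(H)-|H|/\rho$ is a nonnegative multiple of $1/(ab)$ for each piece $H$. If it is zero, then $H$ is not a component of the whole graph, since it would then be a sweep. So $H$ contains an operand that is live at a cut bounding its stretch. There are at most $2S\nu$ such pieces.

Each pair counted by $R_i\ge1$ supplies at least $L-2$ steps of $X_i$ on distinct levels, and different pairs supply different steps. So there are at least $(L-2)Z/S$ pieces. Since $ab<S$ and $L\ge45S^3$,
$$\Delta_i\ge\frac{(L-2)Z/S-2S\nu}{S}-S\nu\ge Z\Big(\frac{L-2}{S^2}-44(S+2)\Big)\ge0.$$
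This proves (12).

Summing (12) gives $N-mnk/\rho\ge-\frac53\big(\frac{11}{10}P+\frac1{10}P\big)=-2P$. By (1), $Q\ge mnk/\rho+mn$. The schedule of §3 attains this value when $a\mid m$ and $b\mid n$. ∎

### 5.4 Small Inner Dimension

Some condition of the form $k=\Omega(\sqrt S)$ is necessary in Theorem 1(b).

**Proposition 1.** Let $x=\lfloor(S-1)/k\rfloor-1\ge1$. Then
$$Q\le mn+mk+\lceil m/x\rceil\,nk.$$
In particular, $Q<2mnk/\sqrt S+mn$ if $k\le2\sqrt S-8$ and $m,n$ are large. If $k\le\sqrt S$, then also
$$Q\ge mn+(1-S^{-2})\frac{mnk^2}{S}.$$

*Proof.* Hold $x$ full rows of $A$, one column of $B$ and one partial sum, and stream the columns of $B$. This uses $xk+k+1\le S$ words and gives the upper bound. For $k\le2\sqrt S-8$ we have $x\ge S/k-2>\sqrt S/2$, which gives the second claim.

For the lower bound, apply Lemma 3 to all steps, with $\gamma=\lceil S^2/k^2\rceil\ge S$ and $\kappa=S/\gamma\le1$. By (3), $2mnk/\sqrt\gamma\le N+(S/\gamma)(mn+P)$. Hence
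$$N+2P\ge\frac{mn}{S}\Big(k^2-\big(k-S/\sqrt\gamma\big)^2\Big).$$
Finally, $0\le k-S/\sqrt\gamma\le k/(2S)$. Now use (1). ∎

For $k\le\sqrt S$ and large $m,n$, the coefficients of $mn$ in the two bounds differ by $O(1/\sqrt S)$.

As an example, take $S=2^{16}$, $k=128$ and $m=n=5100$. The schedule costs less than $1.28\,mn$, while Theorem 1 of [5] asserts a cost of at least $2mn$. The argument there counts an incoming partial sum for every entry of $C$ that a subcomputation touches. This includes entries that start inside the subcomputation, for which nothing is loaded.

## 6 Optimal Parallel MMM

Consider $p$ processors with $S$ words each. A shared slow memory holds the inputs at the start and must hold the outputs at the end. The cost of a processor is the number of words that it loads, stores, sends or receives.

**Theorem 3.** Under their respective hypotheses, the lower bounds of Theorems 1 and 2 hold for the sum of the $p$ costs. If, in Theorem 2, $a\mid m$, $b\mid n$ and $p$ divides $mn/(ab)$, then the least possible maximum cost of a processor is exactly
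$$\frac{mnk}{p}\Big(\frac1a+\frac1b\Big)+\frac{mn}{p}.$$

*Proof.* Trace the outputs as in §2.2, and treat the move of a partial sum to another processor as a spill. Every operand costs at least 1 and every spill at least 2, so (1) holds for the total cost.

Concatenate the step sequences of the $p$ processors. Each operand and accumulator lies within one sequence, so at most $S$ are live at any step. Each accumulator still performs consecutive levels in increasing order. The proofs in §§4–5 use no other property of the order of steps.

For equality, give each processor the same number of tiles. ∎

## 7 Related Work

**Lower bounds.** Dividing a computation into phases is due to Hong and Kung [3]. The geometric approach of Irony et al. [4] underlies the later constants, and (3) is its elementary two-dimensional counterpart. Smith et al. [7] made the phase length a free parameter, and Kwasniewski et al. [5] analyzed the data reused between phases. Olivry et al. [6] recover the constant 2 automatically.

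These arguments bound the work of a phase by the amount of data that it touches. Lemmas 2 and 4 also account for which operands must be held at the same time, and this is what separates $1/\rho$ from $2/\sqrt S$.

**Schedules.** The layout with $a^2+a+1$ words is the maximum re-use algorithm of Dongarra et al. [2]. Its rectangular form, with $ab+a+1\le S$, appears in [5]. Theorem 2 shows that these schedules are exactly optimal in its range.

**Distributed memory.** Al Daas et al. [1] give tight memory-independent bounds when the matrices start and end in the local memories. That model differs from the one in §6, and we do not improve their bounds.

## 8 Conclusions

For every $S\ge2^{16}$, classical MMM costs exactly $1/\rho(S)$ transfers per multiplication in the limit of large matrices. The output adds $mn-O(mn/\sqrt S)$ transfers once $k\ge c_0\sqrt S$, and exactly $mn$ under the hypotheses of Theorem 2.

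Three questions remain open: whether the formula for the limit holds for $S<2^{16}$, whether Theorem 2 holds already for $k$ of order $\sqrt S$, and what the optimal cost is for $\sqrt S<k<c_0\sqrt S$.

## References

[1] H. Al Daas, G. Ballard, L. Grigori, S. Kumar, K. Rouse. Tight memory-independent parallel matrix multiplication communication lower bounds. arXiv:2205.13407, 2022.

[2] J. Dongarra, J.-F. Pineau, Y. Robert, Z. Shi, F. Vivien. Revisiting matrix product on master-worker platforms. *Int. J. Found. Comput. Sci.* 19(6), 2008.

[3] J.-W. Hong, H. T. Kung. I/O complexity: the red-blue pebble game. *STOC*, 1981.

[4] D. Irony, S. Toledo, A. Tiskin. Communication lower bounds for distributed-memory matrix multiplication. *J. Parallel Distrib. Comput.* 64(9), 2004.

[5] G. Kwasniewski, M. Kabić, M. Besta, J. VandeVondele, R. Solcà, T. Hoefler. Red-blue pebbling revisited: near optimal parallel matrix-matrix multiplication. *SC*, 2019. arXiv:1908.09606.

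[6] A. Olivry, J. Langou, L.-N. Pouchet, P. Sadayappan, F. Rastello. Automated derivation of parametric data movement lower bounds for affine programs. *PLDI*, 2020.

[7] T. M. Smith, B. Lowery, J. Langou, R. A. van de Geijn. A tight I/O lower bound for matrix multiplication. arXiv:1702.02017.

[8] S. Stein. The notched cube tiles $\mathbb R^n$. *Discrete Math.* 80, 1990.
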